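\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\KR}{K_{\mathrm{KR}}}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\hf}{\tfrac12}

\title{The Kalton--Roberts constant lies between 3.008 and 3.1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 28A10; Secondary 05C70, 05C80, 41A65}
\keywords{Kalton--Roberts constant, weak Kalton constant, nearly additive set
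function, random matching, percolation}

\begin{document}

\begin{abstract}
Let \(\KR\) denote the optimal constant in the Kalton--Roberts theorem on
nearly additive set functions.  We show that
\[
        3.008<\KR\leqslant3.1;
\]
the previous bounds were \(3\) and \(18.70835\).  We also show that the weak
Kalton constant, for which a constant may be added to the approximating
measure, is exactly \(3\).  For the upper bounds, expanders are replaced by
almost perfect matchings in sparse random graphs.  The lower bounds come from
two covering numbers on a layer of the discrete cube and from a percolation
inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let \(\cF\) be a set algebra and let \(\Delta\geqslant0\).  We say that
\(f\colon\cF\to\RR\) is \(\Delta\)-additive when it vanishes at
\(\varnothing\) and satisfies
\[
 \lvert f(A)+f(B)-f(A\cup B)\rvert\leqslant\Delta
\]
for all disjoint \(A,B\in\cF\).  Kalton and Roberts \cite{KaltonRoberts}
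discovered that the uniform distance from such a function to the finitely
additive signed measures is at most \(C\Delta\), with \(C\) independent of
\(\cF\) and \(f\).  The optimal \(C\) is the Kalton--Roberts constant
\(\KR\).  If one approximates instead by functions \(c+\mu\), where \(\mu\)
is a measure and \(c\in\RR\), the optimal constant is the weak Kalton
constant \(K_w\) of Feige, Feldman and Talgam-Cohen \cite{FFT}.

The original estimate \(\KR\leqslant44.5\) was lowered to \(38.8\) by
Bondarenko, Prymak and Radchenko \cite{BPR}, and recently to \(18.70835\) by
Ho and Kania \cite{HoKania}.  As \(K_w\leqslant\KR\), the last result also
improves the bound \(K_w<24\) from \cite{FFT}.  In the other direction,
Pawlik's example \cite{Pawlik} gives \(K_w\geqslant3/2\) (see \cite{FFT}),
and Gnacik, Guzik and Kania \cite{GGK} proved that \(\KR\geqslant3\).

We show that their lower bound is close to the truth, but is not sharp.

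\begin{theoremA}
The Kalton--Roberts constant satisfies
\[
        3.008<\frac{35-5\log_23}{9}\leqslant\KR\leqslant\frac{31}{10}.
\]
\end{theoremA}

We do not determine the exact value of \(\KR\).  For the weak constant the
two estimates meet.

\begin{theoremB}
If \(f\) is a \(\Delta\)-additive function on a set algebra \(\cF\), then
there are \(c\in\RR\) and a finitely additive signed measure \(\mu\) on
\(\cF\) with
\[
        \sup_{A\in\cF}\lvert f(A)-c-\mu(A)\rvert\leqslant3\Delta,
\]
and \(3\) cannot be replaced by a smaller number.  That is, \(K_w=3\).
\end{theoremB}

The strong Kalton constant \(K_s\) of \cite{FFT} satisfies
\(K_w/2\leqslant K_s\leqslant K_w\).  Theorem~B therefore also replaces the
bounds \(1\leqslant K_s<12.65\) obtained there by
\(3/2\leqslant K_s\leqslant3\).

The upper bounds rest on splitting sets and recombining the pieces, a method
due to Kalton and Roberts.  Following \cite{FFT,HoKania}, we take the sets
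from a norming functional, complementing those of negative weight.  The
earlier proofs use expanders, which can accommodate every pattern of
occurrences of a point.  This is more than is needed.  If many sets are
sampled independently, each of the finitely many points sees a random
pattern, and a vanishing proportion of failures does no harm.  A much sparser
graph then suffices, and we analyse it with the matching formula of
Bordenave, Lelarge and Salez \cite{BLS}.

For the lower bounds we use the table of values in Pawlik's example, but
apply it to two covering numbers and average over their scales.  This gives
\(K_w\geqslant3\).  To go beyond \(3\) for \(\KR\), we represent an optimal
upper estimate by a graph, using linear programming duality.  Certain random
subgraphs of this graph have no more edges than vertices, and this forces
the additional cost.

\section{Finite reduction and odd functions}

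It is enough to consider \(\Delta=1\) and finite power-set algebras; see
\cite[Lemma~2.1]{HoKania}.  Indeed, the functions within distance \(C\) of
\(f\) form a compact subset of \(\RR^{\cF}\).  Being of the form \(\mu\), or
of the form \(c+\mu\), is expressed by linear equations, and finitely many
of these equations involve only a finite subalgebra.

Let \(U\) be a non-empty finite set.  Parts of a partition of \(U\) are
allowed to be empty.  Call \(g\colon2^U\to\RR\) \emph{odd} if
\(g(\varnothing)=0\) and \(g(A^c)=-g(A)\) for all \(A\).  For a partition
\(\pi=(X,Y,Z)\) of \(U\), put
\[
        \partial g(\pi)=g(X)+g(Y)+g(Z).
\]
An odd function is \(1\)-additive precisely when
\(\lvert\partial g\rvert\leqslant1\).  In that case, merging two parts at a
time gives
\begin{equation}\label{eq:parts}
 \lvert g(X_1)+\dots+g(X_d)\rvert\leqslant d-2
\end{equation}
for every partition of \(U\) into \(d\geqslant2\) parts.

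A \emph{family of frequency \(q\)} is a probability distribution \(\cA\) on
\(2^U\) under which every point of \(U\) belongs to the random set with
probability \(q\).  We write \(g(\cA)\) for the mean of \(g\) under \(\cA\),
and define
\[
        \Phi(q)=\sup g(\cA)\qquad(0\leqslant q\leqslant1),
\]
the supremum being over all \(U\), all odd \(1\)-additive \(g\), and all
families of frequency \(q\).  Clearly \(\Phi(0)=0\).  Passing to complements
and to \(-g\) shows that \(\Phi(q)=\Phi(1-q)\).  Throughout, \(p=1-q\).

\begin{lemma}\label{lem:profile}
We have \(\KR=\sup_{0\leqslant q\leqslant1/2}\Phi(q)\) and
\(K_w=\Phi(1/2)\).
\end{lemma}

\begin{proof}
Let \(f\) be \(1\)-additive on \(2^{U_0}\), with \(U_0\) finite, and let
\(M>0\) be its distance from the measures.  By the Hahn--Banach theorem,
there are real numbers \(\lambda_A\), for \(A\subseteq U_0\), with
\[
 \sum_A\lvert\lambda_A\rvert=1,\qquad
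 \sum_{A\ni i}\lambda_A=0\quad(i\in U_0),\qquad
 \sum_A\lambda_Af(A)=M.
\]
Adjoin a new point to obtain \(U=U_0\cup\{*\}\), and let \(g\) be the unique
odd extension of \(f\) to \(2^U\).  If \(*\in Z\), then
\(\partial g(X,Y,Z)=f(X)+f(Y)-f(X\cup Y)\), so \(g\) is \(1\)-additive.  Give
weight \(\lvert\lambda_A\rvert\) to \(A\) if \(\lambda_A>0\), and to
\(U\setminus A\) if \(\lambda_A<0\).  The resulting family \(\cA\) has
frequency \(q=\sum_{\lambda_A<0}\lvert\lambda_A\rvert\), and
\(M=g(\cA)\leqslant\Phi(q)\).  If \(M\) is instead the distance from the
functions \(c+\mu\), we have in addition \(\sum_A\lambda_A=0\), so that
\(q=1/2\).

Conversely, let \(g\) be odd and \(1\)-additive on \(2^U\), and let \(\cA\)
have frequency \(q\).  Fix \(*\in U\), and suppose that
\(\lvert g-c-\mu\rvert\leqslant M\) on the subsets of \(U\setminus\{*\}\).
Extend \(\mu\) to \(2^U\) so that \(\mu(U)=0\).  Then \(\mu(\cA)=0\) and
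\(g-\mu\) is odd.  Hence \(g-\mu\) is at most \(M+c\) on sets omitting \(*\)
and at most \(M-c\) on sets containing \(*\).  Averaging gives
\(g(\cA)\leqslant M+(1-2q)c\), and the last term vanishes if \(c=0\) or
\(q=1/2\).
\end{proof}

\section{Matchings and recombination}

In the \emph{configuration model}, each vertex is given a prescribed number
of half-edges, and these are paired uniformly at random.  In the bipartite
model, left half-edges are paired with right ones.  If the degree
distributions converge, together with their means, then these graphs converge
locally in probability to the corresponding unimodular Galton--Watson tree,
with two alternating types in the bipartite case.  This follows from the
usual breadth-first exploration; see \cite[Chapter~4]{Hofstad} and
\cite[Section~2]{BLS}.  In this section \(N\to\infty\), and asymptotic
statements about random quantities hold in probability.

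\begin{lemma}\label{lem:matching}
Let \(L(y)=\sum_{d\geqslant1}l_dy^d\) and
\(R(z)=\sum_{d\geqslant1}r_dz^d\) have non-negative coefficients, with
\(L(1)=R(1)=V>0\) and \(L'(1)=R'(1)=E<\infty\).  Suppose that
\begin{equation}\label{eq:matching}
 \min_{0\leqslant y\leqslant1}\bigl\{E(1-y)(1-z)+L(y)+R(z)-V\bigr\}
 \leqslant0\qquad(0\leqslant z\leqslant1).
\end{equation}
Consider a bipartite configuration model with \((E+o(1))N\) edges, no
isolated vertices, and \((l_d+o(1))N\) left and \((r_d+o(1))N\) right
vertices of each degree \(d\).  Then a maximum matching misses only \(o(N)\)
vertices.
\end{lemma}

\begin{proof}
Each side has \((V+o(1))N\) vertices, and the local limit is the two-type
tree with degree generating functions \(L/V\) and \(R/V\).  For graphs with
this limit, \cite[Theorem~3]{BLS} states that the proportion of vertices
missed by a maximum matching tends to
\[
 \frac1V\max_{0\leqslant y\leqslant1}
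 \Bigl\{(1-y)L'(y)+L(y)+R\bigl(1-L'(y)/E\bigr)-V\Bigr\}.
\]
Given \(y\), put \(z=1-L'(y)/E\).  Since \(L\) is convex, the minimum in
\eqref{eq:matching} is attained at this \(y\), and it equals the last
expression in braces.  The limiting proportion is therefore zero.
\end{proof}

For \(0<m\leqslant1\), \(0\leqslant\nu<1\) and \(\eps\geqslant0\), set
\begin{equation}\label{eq:Psi}
\begin{split}
 \Psi(y,z)={}&\Bigl(\frac4m+3\eps\Bigr)(1-y)(1-z)
 +\frac2m(y^2+z^2-1)+\eps(y^3+z^3-1)\\
 &+y^4-2y^2+\frac{(1-z^2)^2}{1-\nu z^2}.
\end{split}
\end{equation}
The triple \((m,\nu,\eps)\) is \emph{admissible} if for every \(z\in[0,1]\)
there is \(y\in[0,1]\) with \(\Psi(y,z)\leqslant0\).

\begin{lemma}\label{lem:recombination}
Let \(0<q\leqslant1/2\), and let \((m,\nu,\eps)\) be admissible.  Suppose
that \(m\leqslant p\), and that either \(m=q\) or
\((m-q/2)^2/m\leqslant\nu\).  Then
\[
        \Phi(q)\leqslant3+2pq\eps.
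\]
\end{lemma}

\begin{proof}
Fix an odd \(1\)-additive function \(g\) on \(2^U\) and a family \(\cA\) of
frequency \(q\).  Let \(D\) be the random variable with mean \(m/q\) and
values in \(\{\lfloor m/q\rfloor,\lceil m/q\rceil\}\), and put
\(H(w)=\EE(p+qw)^D\).  The variance of \(D\) is at most \(1/4\), so
\(\EE D(D-1)\leqslant(m/q-1/2)^2\).  If \(m=q\), then \(D=1\).  In either
case,
\begin{equation}\label{eq:H}
        H'(1)=m,\qquad H''(1)\leqslant m\nu.
\end{equation}

\medskip
\noindent\emph{The graph.}
On each of two sides take \(2\lceil N/m\rceil\) \emph{ordinary} vertices and
\(\lfloor\eps N\rfloor\) \emph{extra} vertices.  Join the sides by a
bipartite configuration model in which ordinary vertices have degree \(2\)
and extra vertices have degree \(3\).  Its edges will be called
\emph{cross edges}.

Independently, add edges within each side, to be called \emph{slots}.  On the
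left, these are \(\lfloor N/p\rfloor\) disjoint pairs of ordinary vertices;
there is room for them because \(m\leqslant p\).  On the right, they form a
configuration model on the ordinary vertices, with bounded degrees whose
empirical distribution tends to the law of \(D\).  There are \(N/q+o(N)\)
right slots, and so \(N/(pq)+o(N)\) slots altogether.  Label each right slot
by an independent sample from \(\cA\), and each left slot by the complement
of an independent sample.

\medskip
\noindent\emph{The pattern seen by one point.}
Fix \(i\in U\), and call a slot \emph{active} if its label contains \(i\).
Slots are active independently, with probability \(p\) on the left and \(q\)
on the right.  A \emph{cluster} is a component, possibly a single vertex, of
the graph of active slots.  Contract every cluster to a vertex and retain
only the cross edges.  Conditionally on the slots and their labels, the
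result is a bipartite configuration model.  Its left degrees have the
limiting generating function
\[
        L(y)=(2/m-2)y^2+\eps y^3+y^4.
\]

The cluster of a random ordinary right vertex converges to a branching
process with offspring generating function \(H\) at the root and \(H'/m\)
thereafter.  This process is subcritical by \eqref{eq:H}.  In particular,
only \(o(N)\) vertices lie in clusters which are not trees.  Its total
progeny has generating function \(tH(w)\), where \(w=w(t)\) satisfies
\[
        mw=tH'(w),\qquad w(0)=0,\qquad w(1)=1.
\]
Thus there are \((\gamma_j+o(1))N\) clusters consisting of \(j\) ordinary
right vertices, where \(\Gamma(t)=\sum_{j\geqslant1}\gamma_jt^j\) has
derivative \((2/m)H(w)\).  It follows that
\[
        \Gamma(t)=\frac{2t}{m}H(w)-w^2,
\]
since both sides vanish at zero and have the same derivative.  The right
degrees have generating function \(R(z)=\Gamma(z^2)+\eps z^3\), and
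\[
 L(1)=R(1)=\frac2m-1+\eps,\qquad L'(1)=R'(1)=\frac4m+3\eps.
\]
With \(x=1-w\), Taylor's formula and \eqref{eq:H} give
\(H(w)\leqslant1-mx+m\nu x^2/2\).  Hence
\[
 \Gamma(t)\leqslant\frac{2t}m-1+2(1-t)x-(1-\nu t)x^2
 \leqslant\frac{2t}m-1+\frac{(1-t)^2}{1-\nu t}.
\]
The expression in braces in \eqref{eq:matching} is therefore at most
\(\Psi(y,z)\).  By Lemma~\ref{lem:matching}, there is a matching of clusters
along cross edges which misses only \(o(N)\) clusters.

\medskip
\noindent\emph{Recombination.}
We attach a subset of \(U\) to every cross edge and to each end of every
slot, treating the points \(i\in U\) separately.  Put \(i\) in the cross
edges of the matching just found.  Root each tree cluster at the vertex met
by its matching edge, or arbitrarily if the cluster is unmatched.  For every
active slot of such a cluster, put \(i\) in the end farther from the root.

At all but \(o(N)\) vertices, \(i\) now belongs to exactly one incident set.
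Since \(U\) is fixed and finite, the incident sets partition \(U\) at all but
\(o(N)\) vertices.  Likewise, for all but \(o(N)\) slots, the label is the
disjoint union of the sets at the two ends.  The degrees and \(g\) are
bounded, so the exceptions contribute \(o(N)\) to the sums below.

Sum \(g\) over the sets incident with right vertices, subtract the
corresponding sum for left vertices, and call the result \(\Sigma\).  The
cross edges cancel.  By \(1\)-additivity at each slot, oddness, and the law
of large numbers,
\[
        \Sigma\geqslant\frac{N}{pq}\bigl(g(\cA)-1\bigr)-o(N).
\]
On the other hand, by \eqref{eq:parts}, an ordinary vertex contributes at
most its number of slot ends, and an extra vertex contributes at most \(1\).
Thus
\[
        \Sigma\leqslant\frac{2N}{pq}+2\eps N+o(N).
\]
Comparing these estimates gives \(g(\cA)\leqslant3+2pq\eps\).
\end{proof}

\section{Admissible parameters}

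In this section we write
\[
 a=\frac2m-3,\qquad b=2+\eps,\qquad d=y+z-1,\qquad
 \rho(z)=\frac{1+\nu+2\nu z}{1-\nu z^2}.
\]
Expansion shows that \eqref{eq:Psi} is the same as
\begin{equation}\label{eq:Psi2}
 \Psi(y,z)=ad^2+bd\bigl\{d^2-3(1-y)(1-z)\bigr\}
 +y^2(1-y)^2+z^2(1-z)^2\rho(z).
\end{equation}
We use two choices of \(y\) as a function of \(z\).

\begin{lemma}\label{lem:first-curve}
Let \(1/2\leqslant\kappa<1\) and \(\nu=1-4(1-\kappa)^2\).  The triple
\((m,\nu,\eps)\) is admissible if
\begin{equation}\label{eq:kappa}
 \frac{2\kappa^2}m-1\leqslant3\eps\kappa(1-\kappa)
 \qquad\text{and}\qquad(4+\eps)\kappa\leqslant3.
\end{equation}
\end{lemma}

\begin{proof}
Put \(\delta=1-\kappa\), \(Z=1-\kappa z\) and \(Y=\delta/Z\), and take
\(y=(1-z)/Z\in[0,1]\).  Then \(1-y=zY\), \(1-z=yZ\) and \(d=\kappa yz\).  By
\eqref{eq:Psi2}, \(\Psi=y^2z^2G\), where
\[
 G=a\kappa^2-3b\kappa\delta+b\kappa^3yz+Y^2+Z^2\rho(z).
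\]
The function
\[
 Z^2\rho(z)=\frac{(1+\sqrt\nu)^2}2\,\frac{Z^2}{1-\sqrt\nu\,z}
           +\frac{(1-\sqrt\nu)^2}2\,\frac{Z^2}{1+\sqrt\nu\,z}
\]
is convex on \([0,1]\), because the square of an affine function divided by
a positive affine function is convex.  Its endpoint values are
\(2-4\delta^2\) and \(1-3\delta^2\), so
\[
        Z^2\rho(z)\leqslant2-4\delta^2-(1-\delta^2)z.
\]
We also have \(Y\geqslant\delta\) and the identity
\[
        Y^2=\delta^2+(1-\delta^2)z-\kappa^2yz(1+\delta+Y).
\]
Consequently,
\begin{align*}
 G&\leqslant a\kappa^2-3b\kappa\delta+2-3\delta^2
      +\kappa^2yz(b\kappa-1-2\delta)\\
  &=\Bigl(\frac{2\kappa^2}m-1-3\eps\kappa\delta\Bigr)
      +\kappa^2yz\bigl((4+\eps)\kappa-3\bigr)\leqslant0.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:second-curve}
The triple \((m,3/5,\eps)\) is admissible whenever \((m,\eps)\) lies in the
convex hull of
\[
 \Bigl(\frac35,1\Bigr),\qquad\Bigl(\frac57,\frac38\Bigr),\qquad
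 \Bigl(\frac79,\frac5{18}\Bigr).
\]
\end{lemma}

\begin{proof}
Put \(x=5-4z\) and \(Q=10-16z+7z^2\), and take \(y=(1-z)(5-z)/x\).  Then
\(1-y=z(2-z)/x\), so \(y\in[0,1]\), and \(d=3z(1-z)/x\).  By
\eqref{eq:Psi2}, \(\Psi=z^2(1-z)^2F\), where
\[
 F=\frac{9(ax-bQ)}{x^3}+\frac{(5-z)^2(2-z)^2}{x^4}+\frac{8+6z}{5-3z^2}.
\]
This is convex in \((m,\eps)\), so it suffices to prove \(F\leqslant0\) at
the three given points.

At the middle point, \((a,b)=(-1/5,19/8)\).  Substituting \(z=1/(1+s)\), with
\(s\geqslant0\), gives
\[
 F=-\frac{14+1298s+5449s^2-520s^3-215s^4+7100s^5+2750s^6}
         {40(1+5s)^4(2+10s+5s^2)}.
\]
The numerator is positive, since both \(s^3\) and \(s^4\) are at most
\(s^2+s^5\).  The case \(z=0\) follows by continuity.

Passing to the first or the third point changes \(ax-bQ\) by
\[
        \frac8{15}x-\frac58Q\qquad\text{or}\qquad
        -\frac8{35}x+\frac7{72}Q,
\]
respectively.  Both quantities are negative, because
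\(9Q-8x=50-112z+63z^2>0\) and \(2x-Q=z(8-7z)\geqslant0\).
\end{proof}

\section{A percolation inequality}

We turn to the lower bounds.  Write \([n]=\{1,\dots,n\}\).  In the next
proof, the averaging of logarithms over non-backtracking steps is in the
spirit of Alon, Hoory and Linial \cite{AHL}.

\begin{lemma}\label{lem:percolation}
Let \(0<r<p<1\), and let \(\eta\) be the probability that a binomial variable
with parameters \(n,r\) exceeds \(pn\).  Let \(G\) be a multigraph with \(V\)
vertices, \(E\) edges, and maximum degree at most \(3\).  Assign to each
vertex \(v\) a set \(J_v\subseteq[n]\), which is empty if \(v\) has degree
\(3\).  Suppose that, whenever \(T\subseteq[n]\) and
\(\lvert T\rvert\leqslant pn\), the subgraph induced on
\(\{v:J_v\subseteq T\}\) has an orientation with all in-degrees at most one.
Then
\begin{equation}\label{eq:percolation}
 6(E-V)\log2\leqslant2\log(1/r)\sum_v\lvert J_v\rvert+12\eta^{1/3}V.
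\end{equation}
\end{lemma}

\begin{proof}
Deleting a vertex of degree at most one does not decrease the left-hand side
or increase the right-hand side.  We may thus assume that all degrees are
\(2\) or \(3\).  There are then \(2(E-V)\) vertices of degree \(3\).

Fix a positive integer \(s\).  Since free groups are residually finite,
\(G\) has a finite cover of girth greater than \(2s+2\), with the same number
of sheets over each component.  The sets \(J_v\) and the orientations lift,
and both sides of \eqref{eq:percolation} are multiplied by the number of
sheets.  We replace \(G\) by this cover.

Given a set \(F\) of pairs \((v,j)\) with \(j\in J_v\), call \(v\)
\emph{open} if all its pairs belong to \(F\).  Put
\[
 \xi(F)=\max\{e(W)-\lvert W\rvert:W\text{ is a set of open vertices}\},
\]
where \(e(W)\) counts the edges within \(W\).  Then
\(0\leqslant\xi\leqslant V/2\).  Taking the union and the intersection of
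maximising sets shows that \(\xi\) is supermodular:
\(\xi(F\cup F')+\xi(F\cap F')\geqslant\xi(F)+\xi(F')\).

Let \(F\) contain each pair independently with probability \(r\).  We use a
standard sampling inequality (compare \cite{FMV}): if \(\varphi\) is
supermodular on \(2^B\), and \(B_r\) contains each element of \(B\)
independently with probability \(r\), then
\[
        \EE\varphi(B_r)\leqslant(1-r)\varphi(\varnothing)+r\varphi(B).
\]
To see this, add the elements in a fixed order; the increment due to an
element is largest when all its predecessors are present.  Applying the
inequality for each \(j\) in turn, we find that \(\EE\xi\) does not decrease
if all pairs with the same \(j\) are selected together.  In that model
\(\xi=0\) unless more than \(pn\) values of \(j\) are selected, by the
hypothesis on orientations.  Hence, in the independent model,
\begin{equation}\label{eq:xi}
        \EE\xi\leqslant\eta V/2.
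\end{equation}

For a directed edge \(e\), let \(\theta_k(e)\) be the probability that some
non-backtracking walk of \(k\) edges starts with \(e\) and has all vertices
after the initial one open.  Call a vertex of degree \(3\) a \emph{fork} if
such a walk, with \(k=s\), starts along each of its three edges.  Let
\(W_0\) be the set of open vertices, and obtain \(W_{k+1}\) from \(W_k\) by
removing the vertices with at most one neighbour in \(W_k\).  For \(k<s\),
every fork lies in \(W_k\) together with its three neighbours.  Choose
\(k<s\) with \(\lvert W_k\setminus W_{k+1}\rvert\leqslant V/s\).  Summing
degrees within \(W_k\) shows that there are at most \(2\xi+2V/s\) forks.  If
\(\tau_v\) is the probability that \(v\) is a fork, \eqref{eq:xi} gives
\begin{equation}\label{eq:forks}
        \sum_v\tau_v\leqslant(\eta+2/s)V.
\end{equation}

Now put
\[
 \Lambda_v=\sum_{e\text{ into }v}\log\theta_{s+1}(e)
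          -\sum_{e\text{ out of }v}\log\theta_s(e).
\]
As \(0<\theta_{s+1}\leqslant\theta_s\), we have
\(\sum_v\Lambda_v\leqslant0\).  By the girth assumption, the state of \(v\)
and the branches of depth \(s\) at \(v\) are independent.  Thus
\(\Lambda_v=2\lvert J_v\rvert\log r\) if \(v\) has degree \(2\).  If \(v\)
has degree \(3\), and \(x\geqslant y\geqslant z\) are the values of
\(\theta_s\) on its outgoing edges, then \(\tau_v=xyz\) and
\[
 \Lambda_v=\log\frac{(x+y-xy)(y+z-yz)(z+x-zx)}{xyz}.
\]
If \(x\geqslant8z\), the numerator is at least \(x^2y\geqslant8xyz\).
Otherwise \(x\leqslant4\tau_v^{1/3}\), and the numerator is at least
\[
        (1-x/2)^3(x+y)(y+z)(z+x)\geqslant8xyz\exp(-3x).
\]
In both cases \(\Lambda_v\geqslant3\log2-12\tau_v^{1/3}\).  Sum over \(v\),
and use H\"older's inequality and \eqref{eq:forks}.  This proves
\eqref{eq:percolation} with \(\eta+2/s\) in place of \(\eta\), for the cover
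and hence for the original graph.  Finally, let \(s\to\infty\).
\end{proof}

\section{Covering numbers}

Fix a rational \(q\in(0,1/2]\), and let \(n\) be large, with \(qn\) an
integer.  Put
\[
 U=\{S\subseteq[n]:\lvert S\rvert=qn\},\qquad
 A_j=\{S\in U:j\in S\}\quad(j\in[n]).
\]
The uniform distribution \(\cA\) on \(A_1,\dots,A_n\) has frequency \(q\).
For \(q=1/2\), sets of this kind also underlie the lower bound for \(K_s\) in
\cite{FFT}.  For \(X\subseteq U\), define
\begin{align*}
 a(X)&=\min\{\lvert J\rvert:J\subseteq[n],\
        J\not\subseteq S\text{ for all }S\in X\},\\
 b(X)&=\min\{\lvert J\rvert:J\subseteq[n],\
        J\cap S\neq\varnothing\text{ for all }S\in X\}.
\end{align*}
Both functions are monotone and subadditive, and vanish only at
\(\varnothing\).  Moreover, \(a(A_j^c)=b(A_j)=1\), while \(a(U)\) and
\(b(U)\) exceed \(qn\).

Let \(k=\lfloor\log_2(qn)\rfloor\), and choose a \emph{scale}
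\(t\in\{1,2,4,\dots,2^{k-1}\}\).  Set
\[
 \alpha(X)=
 \begin{cases}
 0,&a(X)\leqslant t,\\
 1,&a(X^c)\leqslant t,\\
 \hf,&\text{otherwise}.
 \end{cases}
\]
The first two cases exclude each other, since \(a(U)>2t\).  Define \(\beta\)
from \(b\) in the same way.  Then \(\alpha(A_j)=1\) and \(\beta(A_j)=0\).

A partition \(\pi=(X,Y,Z)\) of \(U\) is \emph{regular} if none of the values
of \(a\) and \(b\) at \(X^c,Y^c,Z^c\) lies in \((t,2t]\).  Each partition is
irregular at no more than six scales.  If one part has \(\alpha=1\), the
other two have \(\alpha=0\), by monotonicity.  If two parts of a regular
partition have \(\alpha=0\), the third has \(\alpha=1\), by subadditivity.
Hence the values of \(\alpha\) on a regular partition are, up to order,
\[
        (0,0,1),\qquad(0,\hf,\hf)\qquad\text{or}\qquad(\hf,\hf,\hf).
\]
The same holds for \(\beta\).

We need two odd functions.  Let \(h(X)\) be \(0\), \(\pm1\) or \(\pm3\),
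according as \(\alpha(X)-\beta(X)\) is \(0\), \(\pm\hf\) or \(\pm1\).  This
is the table of values in Pawlik's example \cite{Pawlik}, as displayed in
\cite[Section~5]{GGK}.  Next, put
\[
 \omega=\frac23\log_2\frac1p\in\Bigl(0,\frac23\Bigr],\qquad
 c(X)=\min\{\omega b(X),2\},
\]
and define
\[
 w(X)=
 \begin{cases}
 2c(X),&\beta(X)=0,\ \alpha(X)=1,\\
 c(X),&\beta(X)=0,\ \alpha(X)\neq1,\\
 \omega\bigl(\alpha(X)-\hf\bigr),&\beta(X)=\hf,\\
 -w(X^c),&\beta(X)=1.
 \end{cases}
\]
Thus \(h(\cA)=3\) and \(w(\cA)=2\omega\).

Order the parts of a regular partition \(\pi=(X,Y,Z)\) so that \(\beta\) is
non-decreasing.  Define its \emph{loss} \(\ell(\pi)\) to be \(2\), \(c(X)\)
or \(0\), according as the values of \(\beta\) are \((\hf,\hf,\hf)\),
\((0,\hf,\hf)\) or \((0,0,1)\).  Let \(\chi(\pi)\) be \(1\) in the first case
and \(0\) in the others.  On irregular partitions, set \(\ell=\chi=0\).
Finally, put \(\Theta=\partial w+\omega\chi/2\).

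\begin{lemma}\label{lem:local}
On every regular partition,
\[
 \lvert\partial h\rvert\leqslant1\qquad\text{and}\qquad
 \ell-2\leqslant\Theta-2\,\partial h\leqslant2.
\]
\end{lemma}

\begin{proof}
Write \(c=c(X)\), \(c'=c(Y)\) and \(c''=c(X\cup Y)\).  Up to interchanging
parts with the same value of \(\beta\), the possibilities are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c c c r c}
\toprule
\(\beta\) & \(\ell\) & \(\alpha\) & \(\partial h\) & \(\Theta\)\\
\midrule
\((\hf,\hf,\hf)\) & \(2\) & \((1,0,0)\), \((0,\hf,\hf)\) & \(-1\) & \(0\)\\
 & & \((\hf,\hf,\hf)\) & \(0\) & \(\omega/2\)\\
\midrule
\((0,\hf,\hf)\) & \(c\) & \((1,0,0)\) & \(1\) & \(2c-\omega\)\\
 & & \((0,1,0)\), \((0,\hf,\hf)\) & \(0\) & \(c\)\\
 & & \((\hf,\hf,0)\) & \(0\) & \(c-\omega/2\)\\
 & & \((\hf,\hf,\hf)\) & \(1\) & \(c\)\\
\midrule
\((0,0,1)\) & \(0\) & \((1,0,0)\) & \(0\) & \(2c+c'-2c''\)\\
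 & & \((0,0,1)\), \((\hf,0,\hf)\) & \(0\) & \(c+c'-c''\)\\
 & & \((\hf,\hf,0)\) & \(-1\) & \(c+c'-2c''\)\\
 & & \((\hf,\hf,\hf)\) & \(1\) & \(c+c'-c''\)\\
\bottomrule
\end{tabular}
\end{center}
In the third row \(X\neq\varnothing\), so \(c\geqslant\omega\).  With this
observation, every row satisfies the required inequalities, because
\[
        0\leqslant c,c'\leqslant c''\leqslant\min\{c+c',2\}.\qedhere
\]
\end{proof}

Let \(\bar h\) be the average of \(h\) over the \(k\) scales.  It is odd,
\(\bar h(\cA)=3\), and \(\lvert\partial\bar h\rvert\leqslant1+48/k\), since
\(\lvert\partial h\rvert\leqslant9\) at the irregular scales.  Letting
\(n\to\infty\), we obtain
\begin{equation}\label{eq:three}
        \Phi(q)\geqslant3.
\end{equation}
This is enough for Theorem~B.  Theorem~A requires the following refinement.

\begin{lemma}\label{lem:lower}
For every rational \(q\in(0,1/2]\),
\[
        \Phi(q)\geqslant3+q+\frac{2-q}3\log_2(1-q).
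\]
\end{lemma}

\begin{proof}
Let \(M_n\) be the maximum of \(g(\cA)\) over odd functions on \(2^U\) with
\(\lvert\partial g\rvert\leqslant1\).  By Lemma~\ref{lem:profile},
\(M_n\leqslant\Phi(q)\leqslant\KR<\infty\).  This is a linear programme with
rational data.  Clearing denominators in an optimal dual solution, we obtain
a positive integer \(N\) and multisets \(\cP_+,\cP_-\) of partitions into
three parts, with \(\lvert\cP_+\rvert+\lvert\cP_-\rvert=M_nN\), such that
\begin{equation}\label{eq:dual}
 Ng(\cA)=\sum_{\cP_+}\partial g-\sum_{\cP_-}\partial g
 \qquad\text{for every odd }g.
\end{equation}
Fix a scale at which at most \(6M_nN/k\) of these partitions are irregular.
Below, \(o(N)\) denotes a quantity whose ratio to \(N\) tends to zero as
\(n\to\infty\).

For a point \(S_0\in U\), the function \(g(X)=\beta(X)-\mathbf1_X(S_0)\) is
odd, has \(g(\cA)=-q\), and satisfies \(\partial g=\chi/2\) on regular
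partitions.  Writing \(n_\pm=\sum_{\cP_\pm}\chi\), we deduce from
\eqref{eq:dual} that
\begin{equation}\label{eq:balance}
        n_--n_+=2qN+o(N).
\end{equation}
By Lemma~\ref{lem:local}, \(\ell\leqslant2+(\Theta-2\,\partial h)\) on the
regular members of \(\cP_+\), and \(0\leqslant2-(\Theta-2\,\partial h)\) on
those of \(\cP_-\).  Add these inequalities, and apply \eqref{eq:dual} to
\(h\) and \(w\).  Together with \eqref{eq:balance}, this gives
\begin{equation}\label{eq:loss-upper}
 \sum_{\cP_+}\ell\leqslant2(M_n-3)N+\omega(2-q)N+o(N).
\end{equation}

To bound the total loss from below, we construct a multigraph.  Its vertices
are the members of \(\cP_+\) and \(\cP_-\), counted with multiplicity, which
have a part with \(\beta=\hf\).  Each such part \(B\) supplies a half-edge,
marked \(B^c\) at a member of \(\cP_+\) and \(B\) at a member of \(\cP_-\).
For \(\beta(B)=\hf\), apply \eqref{eq:dual} to the odd function equal to
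\(1\) at \(B\), to \(-1\) at \(B^c\), and to zero elsewhere.  It vanishes at
every \(A_j\), so the marks \(B\) and \(B^c\) occur equally often.  We can
therefore pair the half-edges so that the two marks on each edge are
complementary.  A regular vertex has degree \(2+\chi\).  Thus the numbers of
edges and vertices satisfy
\[
        2(E-V)=n_++n_-+o(N).
\]

Delete the irregular vertices, and the vertices in \(\cP_+\) with
\(\ell=2\).  Of the latter, \(n_+\) have degree \(3\); let \(n_0\) be the
number which have degree \(2\).  Deleting a vertex of degree at most \(d\)
lowers \(E-V\) by at most \(d-1\).  By \eqref{eq:balance}, the remaining
graph \(G\) satisfies
\begin{equation}\label{eq:excess}
 2(E-V)\geqslant n_--3n_+-2n_0-o(N)=2qN-2(n_++n_0)-o(N).
\end{equation}

For a vertex of \(G\) in \(\cP_-\), put \(J_v=\varnothing\).  A vertex of
\(G\) in \(\cP_+\) is a partition \(v=(X,Y,Z)\) on which \(\beta\) has values
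\((0,\hf,\hf)\), with \(\ell(v)=\omega b(X)<2\).  For such a vertex, let
\(J_v\) be a set of size \(b(X)\) meeting every member of \(X\).

We verify the hypothesis of Lemma~\ref{lem:percolation}.  Given
\(\lvert T\rvert\leqslant pn\), choose \(S\in U\) disjoint from \(T\), and
direct each edge towards the end whose mark contains \(S\).  At a vertex in
\(\cP_-\) the marks are disjoint, so the in-degree is at most one.  At a
vertex \((X,Y,Z)\) in \(\cP_+\), the marks \(Y^c\) and \(Z^c\) have
intersection \(X\).  If \(J_v\subseteq T\), then \(S\notin X\), and the
in-degree is again at most one.

Apply the lemma with \(r=p-n^{-1/4}\).  Chebyshev's inequality gives
\(\eta\to0\), and both \(V\) and \(\sum_v\lvert J_v\rvert\) are \(O(N)\).
Therefore \(2(E-V)\leqslant\omega\sum_v\lvert J_v\rvert+o(N)\).  In view of
\eqref{eq:excess},
\[
 \sum_{\cP_+}\ell=2(n_++n_0)+\omega\sum_v\lvert J_v\rvert
 \geqslant2qN-o(N).
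\]
Comparison with \eqref{eq:loss-upper} yields
\(M_n\geqslant3+q-\omega(2-q)/2-o(1)\), as required.
\end{proof}

\section{Proofs of Theorems A and B}

\begin{proof}[Proof of Theorem A]
By Lemmas~\ref{lem:profile} and~\ref{lem:lower},
\[
        \KR\geqslant\Phi(1/3)\geqslant\frac{35-5\log_23}9>3.008,
\]
where we used \(\log_23<1.585\).  It remains to prove that
\(\Phi(q)\leqslant31/10\) for \(0<q\leqslant1/2\).  We apply
Lemma~\ref{lem:recombination} on two ranges.  In both, we use the fact that
\((m-q/2)^2/m\) is jointly convex in \((q,m)\).

\medskip
\noindent\emph{First range: \(0<q\leqslant2/9\).}
Take \(\nu=3/5\), and define \(m\) and \(\eps\) by linear interpolation in
\(q\) between consecutive rows of the following table.
\begin{center}
\begin{tabular}{c c c c}
\toprule
\(q\) & \(m\) & \(\eps\) & \((m-q/2)^2/m\)\\
\midrule
\(0\)   & \(3/5\) & \(1\)    & \(3/5\)\\
\(1/8\) & \(5/7\) & \(3/8\)  & \(5329/8960\)\\
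\(2/9\) & \(7/9\) & \(5/18\) & \(4/7\)\\
\bottomrule
\end{tabular}
\end{center}
The triples are admissible by Lemma~\ref{lem:second-curve}.  The inequalities
\(m\leqslant p\) and \((m-q/2)^2/m\leqslant3/5\) hold in each row, and hence
throughout the range.  For \(q\leqslant1/8\) we have \(\eps=1-5q\), so
\[
        2pq\eps\leqslant2q(1-5q)\leqslant\frac1{10}.
\]
For \(1/8\leqslant q\leqslant2/9\) we have \(\eps=1/2-q\), so
\[
        2pq\eps=q(1-q)(1-2q)\leqslant\frac1{6\sqrt3}<\frac1{10}.
\]

\medskip
\noindent\emph{Second range: \(2/9\leqslant q\leqslant1/2\).}
Take
\[
 m=p,\qquad\eps=\frac1{20pq},\qquad\kappa=\frac{11}{14}-\frac q2,\qquad
 \nu=1-4(1-\kappa)^2=1-\Bigl(q+\frac37\Bigr)^2.
\]
The convex function \((p-q/2)^2/p+(q+3/7)^2\) has endpoint values
\(3949/3969\) and \(387/392\).  Hence \((m-q/2)^2/m\leqslant\nu\).

We check \eqref{eq:kappa}.  Its second inequality holds because
\(\eps<0.3\) and \(1/2<\kappa<0.68\).  The first says that
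\(20q(2\kappa^2-p)\leqslant3\kappa(1-\kappa)\).  With \(x=7q\), this becomes
\[
        693-752x+299x^2-40x^3\geqslant0.
\]
The cubic is decreasing, since its derivative has discriminant
\(598^2-480\cdot752<0\), and its value at \(x=7/2\) is \(35/4\).  The triple
is therefore admissible by Lemma~\ref{lem:first-curve}, and
\(\Phi(q)\leqslant3+2pq\eps=31/10\).
\end{proof}

\begin{proof}[Proof of Theorem B]
Lemma~\ref{lem:first-curve}, with \(\kappa=1/2\), shows that \((1/2,0,0)\) is
admissible.  Lemma~\ref{lem:recombination}, with \(m=q=1/2\), then gives
\(\Phi(1/2)\leqslant3\).  The reverse inequality is \eqref{eq:three}.  By
Lemma~\ref{lem:profile}, \(K_w=3\), and the compactness argument of Section~2
supplies \(c\) and \(\mu\) on an arbitrary set algebra.
\end{proof}

\end{document}
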